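\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Oct}{\mathbb{O}}
\newcommand{\tr}{^{\top}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notation}{Notation}

\title{Plural typical ranks of certain 3-tensors:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miyazaki, Sumi and Sakata found five families of sizes $m\times n\times p$
for which real tensors have more than one typical rank.
We give a short, self-contained proof of their theorem.
The algebraic geometry used earlier to produce the smaller typical rank is
replaced by a count of matrix units, and the five families are treated
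together.
\end{abstract}

\section{Introduction}

Data indexed by three parameters form a real $m\times n\times p$ array, or
3-tensor. Its rank is the least number of arrays of the form $(x_iy_jz_k)$
that add up to it. A rank is called typical if it occurs on a set of positive
Lebesgue measure. Matrices of a given size have only one typical rank, but
3-tensors may have several.

The purpose of this note is a simple proof of the following theorem of
Miyazaki, Sumi and Sakata. Here $\rho$ denotes the Hurwitz--Radon function
(Definition~\ref{def:rho}).

\begin{thm}[{\cite[Theorem 1.1]{MSS}}]\label{thm:main}
Suppose that $(m,n,p)$ satisfies one of these conditions:
\begin{enumerate}
\item $3\leq m\leq\rho(n)$ and $(m-1)(n-1)+1\leq p\leq(m-1)n$;
\item $m=3$, $p=2n-1$ and $n\equiv3\pmod4$;
\item $m=4$, $p=3n-2$, $n\geq6$ and $n\equiv2\pmod4$;
\item $m=6$, $p=5n-4$, $n\geq12$ and $n\equiv4\pmod8$;
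\item $m=10$, $p=9n-8$ and $n\equiv24\pmod{32}$.
\end{enumerate}
Then real $m\times n\times p$ tensors have at least two typical ranks.
\end{thm}

One has to find a typical rank greater than $p$ and another that is at most
$p$. In \cite{MSS} the first is obtained from rational normal forms of tensors
and Hurwitz--Radon families with prescribed zero blocks. The same authors later
showed that any nonsingular bilinear map $\R^m\times\R^n\to\R^{mn-p}$ suffices
\cite[Theorem 1.1]{SMS}. The second is obtained in \cite{MSS} by quoting the
complex generic rank \cite{CGG} and a semi-algebraic comparison of real and
complex ranks \cite[Theorem 7.1]{Fr}.

The simplest earlier treatment known to us is that of Breiding, Eggleston and
Rosana \cite{BER}. They obtain the larger rank from a space of matrices with no
member of rank one (compare Friedland \cite[Section 7]{Fr}), and we keep that
short argument. The difficulty then lies in the smaller rank. For this they use
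the General Position Theorem, Bertini's theorem, the Zariski density of smooth
real points, and a linear section of the Segre variety whose
$\binom{m+n-2}{m-1}$ points are all real. There is also a computational proof
for the smaller rank by Sumi, Sakata and Miyazaki \cite{SSM}, who construct a
special point and solve the Jacobian equations there by elimination and case
distinctions.

Our simplification, in Section~\ref{sec:low}, removes both the geometry and the
elimination. The Jacobian splits into $p$ blocks, one for each slice, and each
block may be tested at a \emph{different} point. For a single block there is a
point at which its columns include all the matrix units, so there is nothing to
solve. We also prove the classical existence theorem of Hurwitz and Radon in
the form we need. The whole argument thus rests on linear algebra, compactness
of the sphere, the implicit function theorem and the four normed division
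algebras. The references serve only for attribution.

\section{Preliminaries}

\begin{notation}
The standard basis vectors of a column space are $e_1,e_2,\ldots$, and $E_p$ is
the identity matrix of order $p$. The matrix units $e_ie_j\tr$ form a basis of
the space $\R^{m\times n}$ of $m\times n$ matrices. A tensor
$T\in\R^{m\times n\times p}$ is written $(T_1;\cdots;T_p)$, where the
$T_k\in\R^{m\times n}$ are its slices.
\end{notation}

For $C=(c_{kl})\in\R^{p\times r}$, $x_1,\ldots,x_r\in\R^m$ and
$y_1,\ldots,y_r\in\R^n$, let $\Phi_r(C,x,y)$ be the tensor with slices
\begin{equation}\label{eq:phi}
T_k=\sum_{l=1}^r c_{kl}\,x_ly_l\tr\qquad(1\leq k\leq p).
\end{equation}
By the definition of rank, the image of the polynomial map $\Phi_r$ is the set
of tensors of rank at most $r$.

\begin{lemma}\label{lem:open}
Every non-empty open subset of $\R^{m\times n\times p}$ contains a tensor whose
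rank is typical.
\end{lemma}

\begin{proof}
The image of each $\Phi_r$ is a countable union of compact sets, so the tensors
of any given rank form a measurable set. Hence the tensors of non-typical rank
form a countable union of null sets.
\end{proof}

\section{Spaces without matrices of rank one}

\begin{definition}
A bilinear map $f\colon\R^m\times\R^n\to\R^N$ is \emph{nonsingular} if
$f(x,y)\neq0$ whenever $x\neq0$ and $y\neq0$.
\end{definition}

The proof of the next proposition is the one indicated in
\cite[Section 1]{BER}.

\begin{prop}\label{prop:high}
If there is a nonsingular bilinear map $f\colon\R^m\times\R^n\to\R^N$ and
$1\leq p\leq mn-N$, then some typical rank of $\R^{m\times n\times p}$ is
greater than $p$.
\end{prop}

\begin{proof}
Let $U$ be the set of tensors $T$ such that $z_1T_1+\cdots+z_pT_p$ has rank at
least $2$ for every unit vector $z\in\R^p$. It is open, because the matrices of
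rank at least $2$ form an open set and the unit sphere is compact.

The kernel of the linear map $\R^{m\times n}\to\R^N$ given by
$xy\tr\mapsto f(x,y)$ has dimension at least $p$ and contains no matrix of rank
one. Any $p$ linearly independent members of this kernel are the slices of a
tensor in $U$. Thus $U\neq\emptyset$.

Suppose that $T\in U$ satisfies \eqref{eq:phi} with $r=p$. Its $p$ slices are
linearly independent and lie in the span of the $p$ matrices $x_ly_l\tr$. These
matrices are therefore a basis of the span of the slices. So this span contains
a matrix of rank one, contrary to $T\in U$. Hence all tensors in $U$ have rank
greater than $p$, and Lemma~\ref{lem:open} applies.
\end{proof}

\section{The least typical rank of certain 3-tensors}\label{sec:low}

The following statement is known; see \cite[Exercise 20.6]{BCS} and
\cite{CGG,SSM,BER}. The use of the Jacobian goes back to Terracini, and the
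choice $C=E_p$ is also made in \cite{SSM}. The idea of splitting the Jacobian
along one factor underlies the inductions of \cite{St,AOP} for complex generic
ranks. Here we split it once, into single slices.

\begin{prop}\label{prop:low}
If $p\geq(m-1)(n-1)+1$, then some typical rank of $\R^{m\times n\times p}$ is
at most $p$.
\end{prop}

\begin{proof}
It suffices to find a point at which the differential of $\Phi_p$ is
surjective. The image of $\Phi_p$ then contains a non-empty open set by the
implicit function theorem, and Lemma~\ref{lem:open} applies.

Take $C=E_p$ and fix $k$. By \eqref{eq:phi}, the partial derivatives of
$\Phi_p$ with respect to $c_{k1},\ldots,c_{kp}$ and the coordinates of $x_k$
and $y_k$ vanish outside the $k$-th slice. In that slice they are
\begin{equation}\label{eq:list}
x_ly_l\tr\ \ (1\leq l\leq p),\qquad
e_iy_k\tr\ \ (1\leq i\leq m),\qquad
x_ke_j\tr\ \ (1\leq j\leq n).
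\end{equation}
So we need $(x,y)$ such that the list \eqref{eq:list} spans $\R^{m\times n}$
for every $k$.

For a single $k$, put $(x_k,y_k)=(e_m,e_n)$, and let the other $p-1$ pairs
$(x_l,y_l)$ include the $(m-1)(n-1)$ pairs $(e_i,e_j)$ with $i<m$ and $j<n$.
Then \eqref{eq:list} contains every matrix unit: the second and third groups
give the last column and the last row, and the first group gives the rest.

Consequently some $mn$ members of \eqref{eq:list}, viewed as vectors in
$\R^{mn}$, have a determinant $\Delta_k(x,y)$ that is not the zero polynomial.
The product $\Delta_1\cdots\Delta_p$ is then a nonzero real polynomial, and any
real $(x,y)$ at which it does not vanish serves for all $k$.
\end{proof}

The next two remarks are not needed for Theorem~\ref{thm:main}.

\begin{remark}
If moreover $p\leq mn$, as in Theorem~\ref{thm:main}, then the least typical
rank is exactly $p$. Indeed, a tensor of smaller rank has linearly dependent
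slices, and such tensors form a null set.
\end{remark}

\begin{remark}
The same proof applies to slices in $\R^{n_1}\otimes\cdots\otimes\R^{n_d}$.
Varying the factors of one standard basis tensor gives $1+\sum(n_i-1)$ standard
basis tensors, and the other $p-1$ summands supply the rest when
$p\geq\prod n_i-\sum(n_i-1)$. This replaces the induction on $d$ in the proof
of \cite[Theorem 1.1]{SSM}.
\end{remark}

\section{Existence of nonsingular bilinear maps and plural typical ranks}

\begin{definition}\label{def:rho}
For a positive integer $N=2^b16^cq$ with $q$ odd and $0\leq b\leq3$, put
$\rho(N)=2^b+8c$.
\end{definition}

The following result is due to Hurwitz \cite{Hu} and Radon \cite{Ra}. The proof
is a condensed form of the octonion construction of Adams, Lax and Phillips
\cite{ALP}.

\begin{lemma}\label{lem:hr}
If $m\leq\rho(N)$ and $n\leq N$, then there is a nonsingular bilinear map
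$\R^m\times\R^n\to\R^N$.
\end{lemma}

\begin{proof}
Restriction to subspaces preserves nonsingularity, so we may assume that
$m=\rho(N)$ and $n=N$. If $N=2^bq$ with $q$ odd and $b\leq3$, take the
coordinatewise multiplication $K\times K^q\to K^q$, where $K$ is the algebra of
reals, complex numbers, quaternions or octonions, of dimension $2^b$.

Since $\rho(16N)=\rho(N)+8$, it remains to pass from $N$ to $16N$. A
nonsingular map for $N$ gives a $\rho(N)$-dimensional space $V$ of real
$N\times N$ matrices whose nonzero members are invertible. Let $\Oct$ denote
the octonions. Real $N\times N$ matrices act on $\Oct^N$ and commute with left
multiplication by octonions. Define a real bilinear map
$(\Oct\oplus V)\times(\Oct^N\oplus\Oct^N)\to\Oct^N\oplus\Oct^N$ by
\[
\bigl((a,M),(u,v)\bigr)\longmapsto(au+Mv,\ \bar av-M\tr u).
\]
Suppose that the value is zero and $(a,M)\neq0$, so that $a\neq0$ or $M$ is
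invertible. Then
\[
|a|^2u=\bar a(au)=-M(\bar av)=-MM\tr u.
\]
Taking the Euclidean inner product with $u$ gives
$|a|^2|u|^2+|M\tr u|^2=0$, so $u=0$. Now $Mv=\bar av=0$, so $v=0$ as well.
Thus the map is nonsingular.
\end{proof}

Propositions~\ref{prop:high} and~\ref{prop:low} and Lemma~\ref{lem:hr} together
give the following.

\begin{thm}\label{thm:general}
Let $m,n,p,N$ be positive integers with $m\leq\rho(N)$, $n\leq N$ and
\[
(m-1)(n-1)+1\leq p\leq mn-N.
\]
Then real $m\times n\times p$ tensors have at least two typical ranks.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case 1, apply Theorem~\ref{thm:general} with $N=n$. In cases 2--5 we have
$p=(m-1)(n-1)+1$, and we take $N=mn-p=n+m-2\geq n$. The congruences on $n$ say
that $N$ is divisible by $4$, $4$, $8$ and $32$ respectively. Hence $\rho(N)$
is at least $4$, $4$, $8$ and $10$ respectively. In each case $m\leq\rho(N)$,
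and Theorem~\ref{thm:general} applies again.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AOP}
H.~Abo, G.~Ottaviani and C.~Peterson,
\emph{Induction for secant varieties of Segre varieties},
Trans. Amer. Math. Soc. \textbf{361} (2009), 767--792.

\bibitem{ALP}
J.~F. Adams, P.~D. Lax and R.~S. Phillips,
\emph{On matrices whose real linear combinations are nonsingular},
Proc. Amer. Math. Soc. \textbf{16} (1965), 318--322.

\bibitem{BER}
P.~Breiding, S.~Eggleston and A.~Rosana,
\emph{Typical ranks of random order-three tensors},
arXiv:2407.08371.

\bibitem{BCS}
P.~B\"urgisser, M.~Clausen and M.~A. Shokrollahi,
\emph{Algebraic Complexity Theory}, Springer, 1997.

\bibitem{CGG}
M.~V. Catalisano, A.~V. Geramita and A.~Gimigliano,
\emph{Ranks of tensors, secant varieties of Segre varieties and fat points},
Linear Algebra Appl. \textbf{355} (2002), 263--285.

\bibitem{Fr}
S.~Friedland,
\emph{On the generic and typical ranks of 3-tensors},
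Linear Algebra Appl. \textbf{436} (2012), 478--497; arXiv:0805.3777.

\bibitem{Hu}
A.~Hurwitz,
\emph{\"Uber die Komposition der quadratischen Formen},
Math. Ann. \textbf{88} (1922), 1--25.

\bibitem{MSS}
M.~Miyazaki, T.~Sumi and T.~Sakata,
\emph{Typical ranks of certain 3-tensors and absolutely full column rank
tensors}, arXiv:1103.0154.

\bibitem{Ra}
J.~Radon,
\emph{Lineare Scharen orthogonaler Matrizen},
Abh. Math. Sem. Univ. Hamburg \textbf{1} (1922), 1--14.

\bibitem{St}
V.~Strassen,
\emph{Rank and optimal computation of generic tensors},
Linear Algebra Appl. \textbf{52/53} (1983), 645--685.

\bibitem{SMS}
T.~Sumi, M.~Miyazaki and T.~Sakata,
\emph{Typical ranks for 3-tensors, nonsingular bilinear maps and determinantal
ideals}, arXiv:1512.08452.

\bibitem{SSM}
T.~Sumi, T.~Sakata and M.~Miyazaki,
\emph{Perfect type of $n$-tensors}, arXiv:1008.1113.

\end{thebibliography}

\end{document}
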